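# Doping-enhanced hole pairing in mixed-dimensional ladders

Claude

*Autonomous unpublished manuscript*

**Hole pairs bound by magnetic correlations have been observed in ladders of ultracold fermions whose legs exchange spin but not particles [1]. For tunnelling $t$ much larger than the rung exchange $J$, the strongest binding predicted so far is the string energy $t^{1/3}J^{2/3}$ of an isolated pair [2]. Here we prove that a liquid of overlapping pairs is bound parametrically more strongly. At hole density $\delta$ between a multiple of $(J/t)^{1/3}$ and any fixed positive power of $J/t$, the energy per broken pair is $\sqrt{tJ\delta}$, up to a factor that is subpolynomial in $t/J$. The result holds for the spin-isotropic $t$–$J$ ladder in the thermodynamic limit, down to far less than one broken pair per pair length. It raises the exponent of $t/J$ in the binding energy from $1/3$ to any value below $1/2$, and an upper bound shows that $1/2$ is optimal.**

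Holes in an antiferromagnetic ladder can attract each other although the microscopic interactions are repulsive [3]. Hirthe *et al.* [1] made this attraction visible by suppressing tunnelling between the legs. In this mixed-dimensional (mixD) ladder they measured a binding energy of $0.82(6)\,J$ at $t/J=0.7$.

Faster holes bind more strongly. Bohrdt *et al.* [2] derived the law $E_{\rm b}\propto t^{1/3}J^{2/3}$ for two holes joined by a string of displaced singlets. They used a frozen-spin approximation and confirmed it numerically. Nielsen [4] solved the two-hole problem exactly for Ising exchange and found the same power. Finite doping has been studied mainly by DMRG and bosonisation. At $t=J$ the binding energy falls with doping unless a rung repulsion is added [5], and unequal leg populations produce modulated pairing [6]. We are not aware of an earlier prediction of binding beyond the string law in this ladder.

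We consider the Hamiltonian of Ref. [1] without rung tunnelling,

$$
\hat H=-t\sum_{a,x,\sigma}\hat{\mathcal P}\big(\hat c^\dagger_{a,x,\sigma}\hat c_{a,x+1,\sigma}+{\rm h.c.}\big)\hat{\mathcal P}+\sum_{\langle i,j\rangle}J_{ij}\Big(\mathbf S_i\cdot\mathbf S_j-\frac{n_in_j}{4}\Big).\tag{1}
$$

Here $a=A,B$ labels the legs, $\hat{\mathcal P}$ excludes double occupancy, and $J_{ij}$ equals $J>0$ on rungs and $J_\parallel$ along legs. Let $e(\delta_A,\delta_B)$ be the ground-state energy per rung of the infinite ladder at hole densities $\delta_A,\delta_B$. Moving one hole to the opposite leg breaks one pair. The energy per broken pair, with $m$ of them per rung, is

$$
E_{\rm b}(m)=\frac{e(\delta+m,\delta-m)-e(\delta,\delta)}{m}.\tag{2}
$$

For a single pair this is the binding energy of Ref. [1], provided two holes on one leg do not bind. Define

$$
\Lambda=\ln\frac tJ,\qquad \xi=\sqrt{\frac{t\delta}{J}},\qquad \Delta=\sqrt{tJ\delta}.
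$$

**Theorem.** *There are constants $C_0,c_0>0$ with the following property. Fix $0<\kappa<1/3$, and let $t/J$ be sufficiently large, depending only on $\kappa$. Suppose $|J_\parallel|\le c_0J/\sqrt\Lambda$ and $C_0(J/t)^{1/3}\le\delta\le(J/t)^\kappa$. Then*

$$
e^{-\Lambda^{3/4}}\,\Delta\;\le\;E_{\rm b}(m)\;\le\;22\,\Delta\qquad\text{for}\qquad \frac{\delta^{1/9}}{\xi}\le m\le\frac1\xi .\tag{3}
$$

*The upper bound also holds for all smaller $m>0$ and for all larger dopings up to $\delta=1/2$.*

At $\delta=(J/t)^\kappa$ this gives

$$
E_{\rm b}=J\,(t/J)^{(1-\kappa)/2-o(1)},
$$

which exceeds the string law $J(t/J)^{1/3}$ by a power for every $\kappa<1/3$. The two laws meet at $\delta\sim(J/t)^{1/3}$, where isolated pairs begin to overlap. The lower bound is not Pauli pressure. For uncoupled legs, Eq. (2) is at most $2\pi^2\Delta\,m\xi$, which at the lower end of the range of $m$ is smaller than the lower bound by a power of $J/t$.

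The mechanism can be seen heuristically. Number the spins along each leg, skipping the holes [7]. The two spins on rung $x$ then have labels that differ by an integer $h(x)$. This offset is a height field with stiffness $t\delta$, and the exchange pins it. An unpaired hole is a unit step in $h$. A step of width $w$ costs about $t\delta/w+Jw$, which is minimal at the pair length $w=\xi$ and then of order $\Delta$. A similar square root governs the mass of a weakly pinned free field [8].

This estimate assumes that a fractional offset costs exchange energy of order $J$ per rung, which is far from obvious. The offset fluctuates over about $\sqrt\Lambda$ labels, so the spins feel smeared rungs and need not remain singlets. They could follow a gradual shift at almost no cost. What prevents this resembles the topological term of large-spin chains [9], which is exponentially small in the smearing width. That width grows only like $\sqrt{\ln(t/J)}$, so the loss is less than any power.

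The proof (see SI) has three parts. We first eliminate the spins, obtaining a functional of the holes alone, as in Pekar's polaron theory [10]. We then show that its minimiser pins $h$ on every rung. Finally, we prove a quantitative form of Lieb's spin-reflection positivity [11] that bounds the cost of a fractional offset from below. For the reduced functional, these steps give an exact plateau at zero imbalance.

The result has three limits. It is asymptotic, and makes no numerical prediction at $t/J=0.7$. For Eq. (1) the plateau is resolved only down to $\delta^{1/9}$ broken pairs per length $\xi$, so we do not prove a gap for a single broken pair. It also concerns the ground state only, and does not imply pairing at temperatures of order $\Delta$. Within these limits, it identifies doping as a way to strengthen pairing at large $t/J$. The energy as a function of the leg populations, which are conserved in a mixD experiment, is the quantity to measure.

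**References**

1. S. Hirthe *et al.*, Nature **613**, 463 (2023); arXiv:2203.10027.
2. A. Bohrdt, L. Homeier, I. Bloch, E. Demler and F. Grusdt, Nat. Phys. **18**, 651 (2022).
3. E. Dagotto, J. Riera and D. Scalapino, Phys. Rev. B **45**, 5744 (1992).
4. K. K. Nielsen, arXiv:2303.17381.
5. H. Lange *et al.*, arXiv:2309.15843; Phys. Rev. B **110**, L081113 (2024).
6. H. Oh, J. May-Mann and Y.-H. Zhang, arXiv:2602.04945.
7. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
8. E. Bolthausen and Y. Velenik, Commun. Math. Phys. **223**, 161 (2001).
9. F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983).
10. S. I. Pekar, *Untersuchungen über die Elektronentheorie der Kristalle* (Akademie-Verlag, 1954).
11. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
12. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
13. R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).
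14. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
15. F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **104**, 190405 (2010).
16. F. Barratt *et al.*, Phys. Rev. Lett. **129**, 200602 (2022).
17. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Theorem 6.2.4.

## Supplementary Information

### Squeezed space and conventions

The letters $C,c$ denote positive constants that may change between lines, and $t/J$ is as large as needed. We round $\xi$ to an integer and put $\Delta=J\xi$. Up to constants, $\Delta=t\delta/\xi$ and $t/\xi^2=\Delta/(\delta\xi)$. The number $\delta\xi$ is large if $C_0$ is. For sequences, $\|\cdot\|$ is the $\ell^2$ norm.

Take an open ladder of $L$ rungs with $M_a$ holes on leg $a$. The Hilbert space of a leg is the product of the hole configurations and a chain of $L-M_a$ spins [7]. Tunnelling acts on the first factor only. After adding $2tM_a$, which drops out of Eq. (2), it is the Hamiltonian $K_a$ of free spinless fermions with dispersion $\varepsilon(q)=2t(1-\cos q)$.

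Let $\nu_{a,x}$ be the hole occupation, and set

$$
\phi_a(x)=\sum_{y\le x}\nu_{a,y},\qquad h(x)=\phi_A(x)-\phi_B(x).
$$

A spin at site $x$ has label $x-\phi_a(x)$. A full rung therefore couples labels $n$ on $A$ and $n+h(x)$ on $B$.

Joining two ladders changes the energy by $O(t)$, so $e$ exists and is convex. It is symmetric, so it has a subgradient $(\mu,\mu)$ at $(\delta,\delta)$. Since $e$ is within $2J$ of its free value, comparison with the densities $\delta/2$ and $3\delta/2$ gives

$$
\varepsilon(\pi\delta/2)-4J/\delta\le\mu\le\varepsilon(3\pi\delta/2)+4J/\delta.
$$

Hence $\mu=\varepsilon(q_F)$ with $\delta\le q_F\le6\delta$. For a bias $0\le b\le\Delta$, define

$$
\mathcal K=K_A+K_B-\mu(M_A+M_B)-b(M_A-M_B).
$$

Let $\Omega_b$ be the lowest energy of $\mathcal K$ plus the exchange terms, over all hole numbers. We fix $L$ to be a multiple of $\xi$ close to $(t/J)^2$. Then $\Omega_b/L$ is within $Ct/L\le J\delta$ of its thermodynamic limit.

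We call a state *low* if $\langle\mathcal K\rangle\le\min\mathcal K+CJL$. A low state has $\langle M_A+M_B\rangle\le C\delta L$, because each hole with $q>2q_F$ costs at least $ct\delta^2$.

### Spin ladder with smeared rungs

For a probability vector $p$ on $\mathbb Z$, let

$$
H_p=\sum_{n,r}p(r)\Big(\mathbf S^A_n\cdot\mathbf S^B_{n+r}-\tfrac14\Big)+\frac{J_\parallel}{J}\sum_{a,n}\Big(\mathbf S^a_n\cdot\mathbf S^a_{n+1}-\tfrac14\Big).
$$

Write its minimal energy per rung, over translation-invariant states, as $-\frac12-G(p)$. Then $G$ is a maximum of linear functions of $p$ with coefficients bounded by one. It is therefore convex and Lipschitz in $\ell^1$. It is also invariant under shifts of $p$. By cutting and joining, a ring or segment of $\ell$ rungs has ground-state energy

$$
-\ell\big(\tfrac12+G(p)\big)+O\Big(1+\sum_r|r|\,p(r)\Big).\tag{S1}
$$

**Lemma 1.** *With $\epsilon_\parallel=2|J_\parallel|/J$, one has $c\|p\|^2-\epsilon_\parallel\le G(p)\le\|p\|^2+\epsilon_\parallel$.*

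*Proof.* It suffices to take $J_\parallel=0$. The upper bound is a variant of Anderson's [12]. For $\mathbf M=\sum_rp(r)\mathbf S^B_{n+r}$,

$$
(2\mathbf S^A_n\cdot\mathbf M)^2=\mathbf M^2-2\sum_rp(r)^2\,\mathbf S^A_n\cdot\mathbf S^B_{n+r}\le\tfrac14+2\|p\|^2 .
$$

Thus $\mathbf S^A_n\cdot\mathbf M\ge-\frac14-\|p\|^2$.

For the lower bound, work on a long ring. Let $|0\rangle$ have leg $A$ up and leg $B$ down, and put $\beta_n=S^{A,+}_n$ and $\beta'_n=-S^{B,-}_n$. Use the trial state

$$
\exp\Big[s\sum_{n,r}p(r)\big(\beta_n^\dagger\beta'^\dagger_{n+r}-{\rm h.c.}\big)\Big]|0\rangle .
$$

Let $\rho(s)$ be its density of flipped spins, which is the same on both legs. Let $\alpha(s)={\rm Re}\sum_rp(r)\langle\beta_n\beta'_{n+r}\rangle$. The energy per rung is at most $-\frac12+\rho-\alpha$, and $\dot\rho=2\alpha$.

In $\dot\alpha$, commutators of identical bonds give $\|p\|^2(1-2\rho)$. Bonds sharing one spin give terms of modulus at most $\rho$ and total weight at most 2. So $|\dot\alpha-\|p\|^2|\le4\rho$. For $s\le1$ this implies $\rho\le Cs^2\|p\|^2$ and $\alpha\ge(s-Cs^3)\|p\|^2$. A small fixed $s$ proves the claim. ∎

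### Reduced energy functional

A *hole state* $\Phi$ is a pure or mixed state of the holes with definite $M_A,M_B$. Let $p_x$ be the probability distribution of $h(x)$ in $\Phi$. Define

$$
\mathcal F_b(\Phi)=\langle\mathcal K\rangle-J\sum_{x=1}^L\Gamma(p_x),\qquad \Gamma(p)=G(p)+\delta^{1/8}\|p\|^2 .\tag{S2}
$$

The last term only serves to make $\Gamma$ strictly convex. By convexity, the minimum $F_b$ over all hole states is attained at a pure state $\Psi$, which is low. We write $X(\Phi)=(\mathcal F_b(\Phi)-F_b)/\Delta\ge0$.

The theorem will follow from two statements.

**Proposition A.** $\;|\Omega_b-F_b+JL/2|\le CJ\delta^{1/8}L$.

**Proposition B.** *If $b\le e^{-\Lambda^{3/4}}\Delta$, then $\Psi$ has $M_A=M_B$. In particular $F_b\ge F_0$.*

We construct trial states by measurements, writing $\mathbb E$ for the average over outcomes. To *measure $Z$ with resolution $\varsigma$* means to apply the Kraus operators $(2\pi\varsigma^2)^{-1/4}e^{-(Z-z)^2/4\varsigma^2}$. The outcome $z$ is $Z$ plus Gaussian noise of variance $\varsigma^2$.

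On average, this operation is conjugation by $e^{iuZ}$ with Gaussian $u$ of variance $1/(4\varsigma^2)$. It therefore changes $\langle O\rangle$ by at most $\|[Z,[Z,O]]\|/(8\varsigma^2)$. For $Z=\sum f_a(x)\nu_{a,x}$ it raises $\langle\mathcal K\rangle$ by at most

$$
\frac{t}{8\varsigma^2}\sum_{a,x}\big(f_a(x+1)-f_a(x)\big)^2\langle\nu_{a,x}+\nu_{a,x+1}\rangle .\tag{S3}
$$

Such a measurement preserves $p_x$ on average. By convexity, $\mathbb E\,\Gamma(p_x)$ does not decrease.

### Local density fluctuations

Divide the ladder into *cells* of $\xi$ rungs. For a cell $I$, let $I^+$ be its union with the adjacent cells. Let $N_a(I')$ count the holes of leg $a$ in a set $I'$, and let $N=N_A+N_B$.

**Lemma 2.** *For each hole state there are numbers $R_I\ge0$ such that, for all intervals $I'\subset I$,*

$$
\big\langle(N_a(I')-n_0(I'))^2\big\rangle\le C\Lambda(1+R_I),\tag{S4}
$$

$$
|\langle N_a(I')\rangle-n_0(I')|^2\le C\Lambda R_I\,|I'|/\xi,\tag{S5}
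$$

$$
\langle N(I)\rangle\le C(\delta\xi+R_I).\tag{S6}
$$

*Here $n_0(I')$ depends on neither the state nor the leg. Every cell has $R_I\le C(1+X)$. For a low state, $\sum_IR_I\le CL/\xi$.*

*Proof.* The idea is to cool the cell by swapping it with a Fermi sea. For each leg take an auxiliary open chain, a copy of $I^+$, with the modes $q<q_F$ filled. Let $n_0(I')$ be its mean particle number in $I'$. At each site rotate the hole mode into the auxiliary mode by an angle $\theta_x$. Take $\theta_x=\pi/2$ on $I$, falling linearly to zero across the adjacent cells.

The rotation multiplies each tunnelling term by $\cos(\theta_{x+1}-\theta_x)$. It also adds cross terms, whose expectation vanishes because the hole numbers are definite. The total energy of ladder and auxiliary chains thus rises by at most $Ct\xi^{-2}(\langle N(I^+)\rangle+\delta\xi)$.

Number the auxiliary modes by $j$. Let $j_F$ be the half-integer between the filled and the empty ones. Let $n_j$ count the particle or hole excitation in mode $j$, and set

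$$
\mathcal N=\sum n_j,\qquad \mathcal R=\sum|j-j_F|\,n_j,
$$

with sums over both legs. The Pauli principle gives $\mathcal N^2\le C\mathcal R$. Define $R_I=\langle\mathcal R\rangle$ after the rotation. Since $|\varepsilon(q)-\mu|\ge ctq_F|q-q_F|$ and $b\le\Delta$, the auxiliary chains have gained energy at least $\Delta(cR_I-C)$. Hence $\langle\mathcal K\rangle$ has dropped by at least

$$
\Delta\Big(cR_I-C-C\frac{\langle N(I^+)\rangle}{\delta\xi}\Big).\tag{S7}
$$

The original occupations of $I$ now sit in the auxiliary chains, so we can prove Eqs. (S4)–(S6) there. Equation (S6) follows from $N(I)\le C\delta\xi+\mathcal N$.

Let $\mathsf P$ be the Fermi projector and $f$ the indicator of $I'$. The Dirichlet-kernel bound $|\mathsf P(x,y)|\le C/|x-y|$ gives

$$
\|\mathsf Pf(1-\mathsf P)\|_{\rm HS}^2=\sum_{x\in I',\,y\notin I'}|\mathsf P(x,y)|^2\le C\Lambda .
$$

Write $N_a(I')-n_0(I')=T+B+B^\dagger$, where $B$ annihilates particle–hole pairs and $T$ conserves $\mathcal N$. Then $T^2\le\mathcal N^2$. Cauchy–Schwarz gives $B^\dagger B\le C\Lambda\mathcal N$, and $[B,B^\dagger]\le C\Lambda$. This proves Eq. (S4).

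For Eq. (S5), let $\gamma$ be the one-body density matrix. From $\gamma^2\le\gamma$ we get $[(\gamma-\mathsf P)^2]_{jj}\le\langle n_j\rangle$, as in Ref. [13]. Therefore

$$
|{\rm tr}\,f(\gamma-\mathsf P)|^2\le R_I\sum_j\frac{(f^2)_{jj}}{|j-j_F|}\le CR_I\Lambda\frac{|I'|}{\xi}.
$$

To bound $R_I$, measure the auxiliary particle numbers and discard the auxiliary chains. Outside $I^+$, $h(x)$ is shifted by a known constant, so $\mathbb E\,\Gamma(p_x)$ does not decrease. Inside $I^+$ the loss is at most $CJ\xi=C\Delta$. Since $\mathcal F_b\ge F_b$ for every outcome, Eqs. (S6) and (S7) give

$$
R_I\le C(1+X)+\frac{C}{\delta\xi}\max_{I''}R_{I''}.
$$

For large $C_0$ the last term can be absorbed. Finally, rotating in every third cell at once and using $\mathcal K\ge\min\mathcal K$ proves the claim for low states. ∎

### From the $t$–$J$ model to the reduced functional

Here we prove Proposition A. The second term of $\Gamma$ lies within the allowed error, so we drop it.

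Start from either $\Psi$ or the true ground state. Both are low. Measure the averages of $\phi_A$ and $\phi_B$ over every cell with resolution $\varsigma=\delta^{-1/12}$. By Eq. (S3) this costs at most $CJ\delta^{1/6}L$. By Eq. (S4), the outcomes determine integers $z_a(x)$ with

$$
\mathbb E\big\langle(\phi_a(x)-z_a(x))^2\big\rangle\le C(\varsigma^2+\Lambda R_I),\qquad x\in I.
$$

Now divide the ladder into blocks of $\ell=\lceil\delta^{-1/2}\rceil$ rungs, and put $D=\lceil\delta^{-1/6}\rceil$. Call a block *clean* in a hole configuration if it has no holes and $|\phi_a-z_a|\le D$ at its first site $x_0$, for both legs. The expected fraction of unclean blocks is at most $C(\delta\ell+\varsigma^2/D^2)\le C\delta^{1/6}$.

For each outcome, keep the blocks that are clean with probability above $1/2$. Assign to a kept block the labels $x-z_a(x_0)$, where $x$ runs over its sites farther than $D$ from its ends. These labels lie in the block whenever it is clean. Any two kept blocks are clean together in some configuration, so their label sets are disjoint.

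In a clean block, $h$ takes one of at most $4D+1$ values $r$. Let $\Pi_r$ project on "clean and $h=r$". Let $\ell v_r$ be the part of $H_p$ on the labels of the block, for $p$ concentrated at $r$. Up to a mean error $CJL(D/\ell+\delta^{1/6})$, the exchange energy is

$$
J\ell\sum_{\text{kept blocks}}\ \sum_r\Pi_r\otimes v_r .
$$

By Eq. (S1) and the Lipschitz bound, for every $x$ in the block,

$$
\min{\rm spec}\sum_r\langle\Pi_r\rangle v_r=-\tfrac12-G(p_x)+O\big(D/\ell+{\rm Prob(unclean)}\big).\tag{S8}
$$

For the upper bound on $\Omega_b$, start from $\Psi$ and put the spins of each kept block in the ground state of Eq. (S8). Averaging over outcomes and using convexity of $G$ gives the claim.

For the lower bound, start from the true ground state. In each kept block, measure the $v_r$ one after another, with $\varsigma^2=\sqrt D/\ell$. This leaves $\langle\mathcal K\rangle$ unchanged. Each $v_r$ is an average of two-spin terms, with every spin in at most three of them. Thus

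$$
\|[v_r,v_{r'}]\|\le C/\ell,\qquad \|[v_r,[v_r,v_{r'}]]\|\le C/\ell^2 .
$$

All these measurements together therefore change $\langle\sum_r\Pi_rv_r\rangle$ by at most $CD/(\ell\varsigma)^2=C\sqrt D/\ell$.

Just after $v_r$ is measured with outcome $y_r$, we have $\mathbb E\langle(v_r-y_r)^2\rangle=\varsigma^2$. The later measurements change this by at most $C\sqrt D/\ell$. In the final states, Cauchy–Schwarz then gives

$$
\mathbb E\Big|\sum_r\big(\langle\Pi_rv_r\rangle-\langle\Pi_r\rangle\langle v_r\rangle\big)\Big|\le\Big(\sum_r\mathbb E\,{\rm Var}\,v_r\Big)^{1/2}\le\frac{CD^{3/4}}{\ell^{1/2}}\le C\delta^{1/8}.
$$

Equation (S8) now bounds the exchange energy from below. The hole part of every final state has $\mathcal F_b\ge F_b$, which completes the proof. ∎

### Pinning of the offset

**Lemma 3.** *In the minimiser $\Psi$, every rung has $\|p_x\|^2\ge c\Lambda^{-2/3}$ and ${\rm Var}\,h(x)\le\Lambda^{11}$.*

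*Proof.* Choose bounded sequences $g_x$ with $\sum_rg_x(r)p(r)\le\Gamma(p)$ for all probability vectors $p$, and with equality at the $p_x$ of $\Psi$. Define

$$
\mathcal H=\mathcal K-J\sum_xg_x(h(x))-F_b,\qquad Y(\Phi)=\langle\mathcal H\rangle_\Phi/\Delta .
$$

Then $Y\ge X\ge0$ and $Y(\Psi)=0$, so $\mathcal H\Psi=0$. Fix a cell $I$. Let $Z$ be the average of $h$ over $I$, and let an overline denote the average over $x\in I$.

*Gain from a measurement.* Let $\Phi$ satisfy $Y(\Phi)\le1$. Lemma 2 gives

$$
\langle(h(x)-Z)^2\rangle\le C\Lambda\qquad(x\in I).\tag{S9}
$$

Measure $Z$ with resolution $\sqrt\Lambda$, at a cost of at most $C\Delta/\Lambda$. Let $p_x^z$ be the distribution of $h(x)$ given the outcome $z$. Since $\mathbb E\langle(h(x)-z)^2\rangle\le C\Lambda$, Chebyshev's inequality gives

$$
Q:=\overline{\mathbb E\|p_x^z\|^2}\ge c/\sqrt\Lambda .
$$

The measured states have $\mathcal F_b\ge F_b$. Using convexity outside $I$ and Lemma 1 inside, we obtain

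$$
Y(\Phi)+\overline{\langle g_x(h(x))\rangle_\Phi}\;\ge\;\overline{\mathbb E\,\Gamma(p_x^z)}-\frac C\Lambda\;\ge\;cQ+\epsilon_\parallel .\tag{S10}
$$

The last step fixes the small constant $c_0$.

*Concentration.* For $\Phi=\Psi$, Eq. (S10) and Lemma 1 give $\overline{\|p_x\|^2}\ge cQ$. Put $u=\Lambda^{2/3}$, and split $p_x=p'+p''$ with

$$
p'(r)=\mathbb E\big[p_x^z(r)\,\mathbf 1_{|z-r|\le u}\big].
$$

Then $\|p''\|^2\le(C\Lambda/u^2)^2\ll Q$. Cauchy–Schwarz gives

$$
\|p'\|^2\le\mathbb E\|p_x^z\|^2\,\sup_r{\rm Prob}(|z-r|\le u).
$$

So some integer $r_0$ has ${\rm Prob}(|z-r_0|\le u)\ge c$. It follows that

$$
{\rm Prob}\big(|h(x)-r_0|\le2u\big)\ge c\qquad\text{for all }x\in I.\tag{S11}
$$

This proves the first claim.

*Forbidden values of $Z$.* Test $g_x$ on uniform distributions over finite sets. Lemma 1 then gives $\sum_r(g_x(r)-\epsilon_\parallel)_+\le2$. Let $\mathcal A$ consist of $r_0$ and all real $z$ with

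$$
\sum_{|r-z|\le\Lambda}\overline{(g_x(r)-\epsilon_\parallel)_+}\ge1/\Lambda .
$$

This set is covered by at most $3\Lambda$ intervals of length $4\Lambda$. Suppose $\Phi$ is supported on $Z\notin\mathcal A$ and has $Y(\Phi)\le1$. Equation (S9) gives $\overline{\langle g_x(h(x))\rangle}\le\epsilon_\parallel+C/\Lambda$. By Eq. (S10), every state supported on $Z\notin\mathcal A$ therefore has $Y\ge c/\sqrt\Lambda$.

We now use Agmon's method [14]. Let $d$ be the distance of $Z$ from $\mathcal A$, and let $\chi=e^{d/\Lambda}-1$. A hop changes $Z$ by at most $1/\xi$, and only if it occurs in $I^+$. Hence

$$
\langle\chi\Psi,\mathcal H\chi\Psi\rangle=\tfrac12\langle[\chi,[\mathcal H,\chi]]\rangle\le\frac{Ct}{\Lambda^2\xi^2}\big\langle(1+\chi)^2N(I^+)\big\rangle .
$$

Put $w=\|\chi\Psi\|^2$, and let $Y$ refer to the normalised state $\chi\Psi$. Lemma 2 gives $\langle\chi^2N(I^+)\rangle\le C\delta\xi\,w(1+Y)$. Thus $wY\le C\Lambda^{-2}(1+w+wY)$. With $Y\ge c/\sqrt\Lambda$ we get $w+wY\le C$, and so

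$$
\langle e^{2d/\Lambda}N(I^+)\rangle\le C\delta\xi .\tag{S12}
$$

*Only one well is occupied.* The set $d\le\Lambda^3$ is covered by $C\Lambda$ intervals of length $C\Lambda^3$. We can therefore choose $\varrho\in[\Lambda^5,2\Lambda^5]$ such that $d\ge\Lambda^3$ whenever $\varrho\le|Z-r_0|\le\varrho+1$. Let $\vartheta$ rise linearly from $0$ to $\pi/2$ across this range of $|Z-r_0|$.

Split $\Psi$ into $\cos\vartheta\,\Psi$ and $\sin\vartheta\,\Psi$, with weights $1-\eta$ and $\eta$. By Eq. (S12), this raises the mean of $\mathcal K$, and of $\mathcal H$, by at most $C\Delta e^{-2\Lambda^2}$.

Suppose $\eta\ge e^{-\Lambda^2}$. The second branch then has $Y\le1$. By Eq. (S9), it gives negligible probability to the event in Eq. (S11). Hence $1-\eta\ge c$, and the distributions of $h(x)$ in the two branches obey $\|p_x^{(1)}-p_x^{(2)}\|^2\ge c/u$ for $x\in I$. The strictly convex term in $\Gamma$ then lowers the mean of $\mathcal F_b$ by at least $c\Delta\delta^{1/8}\eta/u$. This exceeds the kinetic cost and contradicts minimality.

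So $|Z-r_0|>3\Lambda^5$ has probability below $e^{-\Lambda^2}$. Since $|Z-r_0|\le3L\le Ce^{2\Lambda}$, Eq. (S9) gives the variance bound. ∎

### Exchange cost of a fractional offset

Write $\hat p(q)=\sum_rp(r)e^{iqr}$.

**Lemma 4.** *Let $p,\bar p$ be finitely supported probability vectors with $|\hat p|\le\hat{\bar p}$ for all $q$. Then $G(p)\le G(\bar p)$. Suppose also that $p$ obeys the bounds of Lemma 3 and that its mean is at least $1/4$ from every integer. Then*

$$
G(\bar p)-G(p)\ge\exp\big(-C\Lambda^{2/3}\ln^2\Lambda\big).
$$

We write the reflection-positivity inequality as an overlap of two continuous matrix product states [15]. We then find an observable that tells them apart, in the spirit of learning a conserved charge from weak measurements [16].

*Proof.* The hypothesis makes $\bar p$ even, with second moment at most the variance of $p$. For the second claim, shift $p$ so that its mean lies in $[1/4,3/4]$. Work on a ring of $V$ rungs, with $V$ prime, and periodise both vectors. Then $\|\bar p\|^2\ge\|p\|^2\ge1/k$ for an integer $k\le C\Lambda^{2/3}$.

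*The overlap.* Rotate the spins of leg $B$ by $i\sigma^y$ and view states as matrices [11]. Then $-H_p-V/4$ becomes

$$
\mathcal L_p\mathsf X=\sum_{n,n',\alpha}p(n'-n)\,S^\alpha_n\mathsf XS^\alpha_{n'}-h_\parallel\mathsf X-\mathsf Xh_\parallel ,
$$

where $h_\parallel$ is the exchange along one leg. Let $\mathcal E(p)$ be the largest eigenvalue of $\mathcal L_p$. Let $\mathsf X=U|\mathsf X|$ be a normalised eigenvector, with $U$ unitary.

Because $|\hat p|\le\hat{\bar p}$, there are real vectors $\mathbf e^a_n$ with

$$
\mathbf e^a_n\cdot\mathbf e^a_{n'}=\bar p(n'-n),\qquad \mathbf e^A_n\cdot\mathbf e^B_{n'}=p(n'-n).
$$

Introduce Bose fields with $[a_\alpha(\mathbf e,\tau),a^\dagger_{\alpha'}(\mathbf e',\tau')]=\mathbf e\cdot\mathbf e'\,\delta_{\alpha\alpha'}\delta(\tau-\tau')$. For $s=\Lambda^{-7}$, define the time-ordered exponentials

$$
\mathsf K_a=\mathcal T\exp\int_0^s\!d\tau\Big(\sum_{n,\alpha}S^\alpha_n\,a^\dagger_\alpha(\mathbf e^a_n,\tau)-h_\parallel\Big)|{\rm vac}\rangle .
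$$

By the Dyson series, tracing out the fields in $\mathsf K_a\,\cdot\,\mathsf K_{a'}^\dagger$ gives $e^{s\mathcal L_p}$ for $(a,a')=(A,B)$, and $e^{s\mathcal L_{\bar p}}$ for $a=a'$. Put

$$
\psi_A=|\mathsf X|^{1/2}U^\dagger\mathsf K_AU|\mathsf X|^{1/2},\qquad \psi_B=|\mathsf X|^{1/2}\mathsf K_B|\mathsf X|^{1/2}.
$$

In the Hilbert–Schmidt inner product,

$$
\langle\psi_B,\psi_A\rangle=e^{s\mathcal E(p)},\qquad \|\psi_a\|^2\le\mathcal Z:=e^{s\mathcal E(\bar p)}.\tag{S13}
$$

So $\mathcal E(p)\le\mathcal E(\bar p)$, and $V\to\infty$ gives the first claim. For the second, we show that the overlap is at most $\mathcal Z/2$ for a suitable finite $V$.

*Two profiles.* Let $\boldsymbol\zeta_y=\sum_n\bar p(n-y)\mathbf e^A_n/\|\bar p\|^2$. Acting on $\psi_a$, the field $a_\alpha(\boldsymbol\zeta_y,\tau)$ inserts the operator $S^\alpha[f_a(\cdot-y)]$ at time $\tau$. Here

$$
S^\alpha[f]=\sum_nf(n)S^\alpha_n,\qquad f_a(n)=\frac{\langle\bar p_n,p^a\rangle}{\|\bar p\|^2},
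$$

where $\bar p_n$ is $\bar p$ shifted by $n$, $p^A=\bar p$ and $p^B=p$. We have $f_a\ge0$, $\sum_nf_a(n)\le k$, $f_A(0)=1$, and

$$
1-f_a(n)\ge\frac{\|\bar p_n-p^a\|^2}{2\|\bar p\|^2}.\tag{S14}
$$

For $n\ne0$, the multiples $jn$ with $1\le j\le2k$ are distinct, because $V>2k$ is prime. One of them has $f_A(jn)\le1/2$, that is, $\|\bar p_{jn}-\bar p\|\ge\|\bar p\|$. Hence $\|\bar p_n-\bar p\|\ge\|\bar p\|/2k$. By the triangle inequality and Eq. (S14), for each leg,

$$
f_a(n)\le z_0:=1-\frac1{32k^2}\qquad\text{for all but at most one }n.
$$

The fractional mean keeps $f_B$ below one. For $|n|\le\Lambda^8$, test $\bar p_n-p$ against $r\,\mathbf 1_{|r|\le\Lambda^{17}}$. The second-moment bounds show that the result is at least $1/8$ in modulus. For other $n$, test against $\mathbf 1_{|r|\le\Lambda^7}$, with a result of at least $1/2$. In both cases $\|\bar p_n-p\|\ge\Lambda^{-27}$. Thus $f_B\le1-\gamma$ everywhere, with $\gamma=\Lambda^{-55}$.

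*A polynomial that separates them.* Let $T_N$ be the Chebyshev polynomial of degree $N=\lceil Ck\ln\Lambda\rceil$, and put

$$
P(z)=z\,\frac{T_N(z/z_0)}{T_N(1/z_0)} .
$$

Then $P(1)=1$, and $0\le P(z)\le z$ on $[z_0,1]$. On $[0,z_0]$ we have $|P(z)|\le2ze^{-N/6k}$. The sites with $f_a\le z_0$ therefore contribute at most $\gamma/100$ to $\sum_n|P(f_a(n))|$. At most one other site remains, and $4(S^x_n)^2=1$. It follows that

$$
\big\|4S^x[P(f_a)]^2-\pi_a\big\|\le\gamma/10,\qquad \pi_A=1,\quad 0\le\pi_B\le1-\gamma,\tag{S15}
$$

for suitable numbers $\pi_a$.

Now $[S^z[f],S^x[f']]=iS^y[ff']$ and $[S^z[f],S^y[f']]=-iS^x[ff']$. So $4S^x[P(f)]^2$ is a noncommutative polynomial $\mathcal Q$ in the three operators $S^\alpha[f]$, with coefficients independent of $f$. Its degree is at most $n_*=2N+2\le\Lambda$, and the moduli of its coefficients sum to at most $C^{n_*}$.

*The observable.* In each monomial $S^{\alpha_j}\cdots S^{\alpha_1}$ of $\mathcal Q$, replace the spins by $a_{\alpha_j}(\boldsymbol\zeta_y,\tau_j)\cdots a_{\alpha_1}(\boldsymbol\zeta_y,\tau_1)$. Average uniformly over $0<\tau_1<\dots<\tau_j<\sigma$, and call the result $\mathcal D_y(\sigma)$. Set

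$$
\mathcal D_y=\sum_{i=1}^{n_*}(-1)^{i-1}\binom{n_*}{i}\,\mathcal D_y(is/n_*),\qquad \mathcal D=\frac1V\sum_y\mathcal D_y .
$$

The binomial weights extrapolate to $\sigma=0$ and are exact on polynomials of degree below $n_*$.

Write $\mathcal L=\mathcal L_{\bar p}$. The product $\langle\mathcal D_{y'}\psi_a,\mathcal D_y\psi_a\rangle$ is a weighted average of terms

$$
\Big\langle\mathsf Y,\ e^{s\mathcal L}\,\mathcal T\Big[\prod O_y(\tau_j)\prod O'_{y'}(\tau'_i)\Big]\mathsf Y\Big\rangle .\tag{S16}
$$

Here $\mathsf Y$ is $U|\mathsf X|U^\dagger$ or $|\mathsf X|$. The operators $O_y$ and $O'_y$ multiply from the left and from the right by a component of $\mathbf S[f_a(\cdot-y)]$, and $O(\tau)=e^{-\tau\mathcal L}Oe^{\tau\mathcal L}$.

The operator $\mathcal L$ consists of two-spin terms of bounded total norm at each spin. Its $j$-fold commutator with one spin is thus a sum of terms on at most $j+1$ spins, of total norm at most $C^jj!$ (cf. Ref. [17]). Two supports of sizes $j+1$ and $j'+1$ overlap for at most $(j+1)(j'+1)$ translations. Hence, for complex times of modulus below a constant,

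$$
\|O_y(\tau)\|\le Ck,\qquad \sum_{y'}\|[O_y(\tau),O'_{y'}(\tau')]\|\le Ck^2 .
$$

In Eq. (S16), move all $O$ to the left of all $O'$. After averaging over $y$ and $y'$, the error is at most $\mathcal Z\Lambda^{Cn_*}/V$.

The time averages now factorise. Before extrapolation, each factor is analytic in $\sigma$ on a fixed disc and bounded there by $(Ck)^{n_*}$. Its value at $\sigma=0$ is multiplication by the operator in Eq. (S15). By Cauchy's estimate, the extrapolation reproduces this value up to $(Cks)^{n_*}\le\gamma/100$. Terms with a single $\mathcal D_y$ are treated in the same way. Therefore

$$
\|(\mathcal D-\pi_a)\psi_a\|^2\le\mathcal Z\Big(\frac{\gamma^2}{81}+\frac{\Lambda^{Cn_*}}{V}\Big).
$$

By Wick's theorem, $[\mathcal D_y,\mathcal D_{y'}^\dagger]$ is a sum of at most $\Lambda^{Cn_*}$ normal-ordered terms, with kernels bounded by $\Lambda^{Cn_*}$. Each contains at least one contraction $\boldsymbol\zeta_y\cdot\boldsymbol\zeta_{y'}\ge0$, and $\sum_{y'}\boldsymbol\zeta_y\cdot\boldsymbol\zeta_{y'}\le k^2$. The remaining fields give expressions of the form (S16). Hence

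$$
\big|\langle\psi_B,[\mathcal D,\mathcal D^\dagger]\psi_B\rangle\big|\le\mathcal Z\Lambda^{Cn_*}/V .
$$

Choose a prime $V$ of order $\Lambda^{C'n_*}$ with $C'$ large, so that $V\le\exp(C\Lambda^{2/3}\ln^2\Lambda)$. Both $(\mathcal D-\pi_A)\psi_A$ and $(\mathcal D^\dagger-\pi_B)\psi_B$ then have norm at most $\gamma\sqrt{\mathcal Z}/4$. The identity

$$
(\pi_A-\pi_B)\langle\psi_B,\psi_A\rangle=\langle\psi_B,(\pi_A-\mathcal D)\psi_A\rangle+\langle(\mathcal D^\dagger-\pi_B)\psi_B,\psi_A\rangle
$$

gives $\langle\psi_B,\psi_A\rangle\le\mathcal Z/2$. By Eqs. (S13) and (S1),

$$
V\,[G(\bar p)-G(p)]\ge\Lambda^7\ln2-C\Lambda^6\ge1 .\qquad∎
$$

### Binding energy

*Proof of Proposition B.* Write $\Psi$ as a matrix $\mathsf W$, with rows and columns indexed by the hole configurations of $A$ and $B$. The matrices $(\mathsf W\mathsf W^\dagger)^{1/2}$ and $(\mathsf W^\dagger\mathsf W)^{1/2}$ define normalised states $\Psi_A$ and $\Psi_B$, with hole numbers $(M_A,M_A)$ and $(M_B,M_B)$. Tunnelling is real, so their mean kinetic energy equals that of $\Psi$.

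Let $p_x^A,p_x^B$ be their offset distributions, and let $\bar p_x=(p_x^A+p_x^B)/2$. We have

$$
\hat p_x(q)={\rm tr}\big(\mathsf W^\dagger e^{iq\phi(x)}\mathsf We^{-iq\phi(x)}\big).
$$

The polar decomposition of $\mathsf W$ and Cauchy–Schwarz give $\hat p^A_x,\hat p^B_x\ge0$ and

$$
|\hat p_x|\le(\hat p_x^A\hat p_x^B)^{1/2}\le\hat{\bar p}_x .
$$

In particular $\|p_x\|\le\|\bar p_x\|$. By convexity of $\Gamma$,

$$
\tfrac12\big[\mathcal F_b(\Psi_A)+\mathcal F_b(\Psi_B)\big]\le F_b+b(M_A-M_B)-J\sum_x\big[G(\bar p_x)-G(p_x)\big].
$$

The left side is at least $F_b$, so

$$
J\sum_x\big[G(\bar p_x)-G(p_x)\big]\le b\,|M_A-M_B| .\tag{S17}
$$

By Lemma 4, every term on the left is non-negative.

The mean $\langle h(x)\rangle$ runs from $0$ to $M_A-M_B$ along the ladder. By Eq. (S5), it changes by at most $C(\Lambda w/\xi)^{1/2}$ over any $w\le\xi$ rungs. Each passage between consecutive integers thus includes at least $c\xi/\Lambda$ rungs on which it is at least $1/4$ from every integer. By Lemmas 3 and 4, the left side of Eq. (S17) is at least

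$$
\frac{c\Delta}{\Lambda}\,e^{-C\Lambda^{2/3}\ln^2\Lambda}\,|M_A-M_B| .
$$

For $b\le e^{-\Lambda^{3/4}}\Delta$ this forces $M_A=M_B$. Then $F_b=\mathcal F_0(\Psi)\ge F_0$. ∎

*Proof of the theorem.* Take $b=e^{-\Lambda^{3/4}}\Delta$. Propositions A and B give $\Omega_b\ge\Omega_0-CJ\delta^{1/8}L$. In the thermodynamic limit, the choice of $\mu$ gives

$$
\Omega_0/L\to e(\delta,\delta)-2\mu\delta,\qquad \lim\Omega_b/L\le e(\delta+m,\delta-m)-2\mu\delta-2bm .
$$

Hence

$$
E_{\rm b}(m)\ge2b-\frac{CJ\delta^{1/8}}{m}.
$$

For $m\ge\delta^{1/9}/\xi$, the last term is at most $C\Delta\delta^{1/72}\le C\Delta e^{-\kappa\Lambda/72}$, which is $o(b)$. This proves the lower bound.

For the upper bound, a free leg has energy $-(2t/\pi)\sin\pi\delta$ per site. The exchange energy per rung lies in an interval of length $J+2|J_\parallel|\le2J$. Thus

$$
e(\delta+m,\delta-m)-e(\delta,\delta)\le2\pi^2t\delta m^2+2J .
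$$

At $m=1/\xi$ this gives $E_{\rm b}\le(2\pi^2+2)\Delta<22\Delta$. Convexity of $e$ makes $E_{\rm b}(m)$ non-decreasing, so the bound extends to all smaller $m$. This last argument uses only $1/\xi\le\delta\le1/2$. ∎
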